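\documentclass[reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\fo}{\mathfrak o}

\begin{document}

\title[Local-to-Global Rigidity and Its Failure in Rank Two]{Local-to-Global Rigidity of $p$-adic Buildings\\ and Its Failure in Types $\widetilde A_2$, $\widetilde C_2$ and $\widetilde G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bruhat--Tits building of an absolutely simple group over a $p$-adic field is local-to-global rigid if and only if its dimension is different from two.
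In particular, the building of $\SL_3(\mathbb Q_p)$ is not rigid, which settles the case left open by de la Salle and Tessera.

In dimension two, over any non-archimedean local field and for any radius $R$, we construct continuum many exotic buildings in which every ball of radius $R$ is a ball of the given Bruhat--Tits building.
They come from $1$-cocycles of the residual polygon with values in a deep congruence subgroup.
It follows that a torsion-free cocompact lattice of $\SL_3(\mathbb Q_2)$ has a Cayley graph which is not local-to-global rigid.

For split groups in positive characteristic, rigidity holds only in dimension one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The local-to-global problem for a graph asks whether its balls of a fixed radius determine it up to coverings.
A connected graph $Y$ is \emph{$R$-locally} $X$ if every ball of radius $R$ in $Y$ is isomorphic, as a rooted graph, to a ball of radius $R$ in $X$.
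The graph $X$ is \emph{local-to-global rigid}, or \emph{LG-rigid}, if for some $R$ it covers every graph which is $R$-locally $X$.
Regular trees and the standard grids $\mathbb Z^n$ have this property~\cite{BE}.
Here we decide it for the buildings of all absolutely simple groups over $p$-adic fields, and find that relative rank two is the only exception.

The notion goes back to Benjamini and Georgakopoulos, who asked whether Cayley graphs of finitely presented groups are always LG-rigid~\cite{Be,Ge}.
De la Salle and Tessera showed that this is false in general, but true if the automorphism group of the graph is discrete~\cite{ST2}.
Bruhat--Tits buildings, viewed through their $1$-skeleta, are basic examples with a non-discrete automorphism group.
For $\SL_n$ over a non-archimedean local skew field, the same authors proved that the building is LG-rigid in characteristic zero when $n\geq4$, and is not LG-rigid in positive characteristic when $n\geq3$~\cite{ST1}.
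Escalier extended the rigidity statement to a class of graphs which includes the Cayley graphs of torsion-free lattices, again for $n\neq3$~\cite{Es}.

The case of $\SL_3$ in characteristic zero was left open in~\cite{ST1}, and we know of no later solution.
Neither argument of that paper applies to it.
The rigidity proof uses Tits' classification of affine buildings, which starts in dimension three.
The non-rigidity proof approximates the ground field by other local fields, and a $p$-adic field has no such approximations.
Two-dimensional buildings that do not come from algebraic groups are plentiful, by the work of Ronan~\cite{Ro1}, Van Maldeghem~\cite{VM}, and Barr\'e and Pichot~\cite{BP}.
The difficulty is to make one of them agree with a given building on all balls of an arbitrarily large radius.

The cocycle form of our construction is suggested by the automorphism problem for Chevalley groups.
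Bunina and Makadiya~\cite{BM} found that unitary groups of relative rank two over local rings can have nonstandard automorphisms
\[
    A\longmapsto\bigl(1+\delta\,c(A_0)\bigr)A,
\]
where $A_0$ is the reduction of $A$, the map $c$ is a $1$-cocycle of the residual group, and $\delta$ lies in a square-zero ideal.
The correction depends only on the reduction and lies in a congruence subgroup.
We apply a similar correction to the incidence relation of the building at infinity, with the residual polygon in place of the residual group.

\medskip

Throughout, a \emph{local field} is a finite extension of $\mathbb Q_p$ or of $\mathbf F_p((t))$.
We fix a local field $K$, with valuation ring $\fo$ and uniformizer $\varpi$, and an absolutely simple adjoint $K$-group $\mathbf G$ of relative rank $d\geq1$.
We put $G=\mathbf G(K)$ and denote its Bruhat--Tits building, of dimension $d$, by $X$.
An affine building is \emph{classical} if it is isomorphic to the building of some such pair $(K,\mathbf G)$, and \emph{exotic} otherwise.

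The construction is easiest to see for $\mathbf G=\PGL_3$.
The building at infinity is then the projective plane over $K$.
Represent a point by a primitive vector $\xi$ and a line by a primitive linear form $\eta$, with reductions $\bar\xi$ and $\bar\eta$.
Choose matrices $a(\bar\xi,\bar\eta)\in M_3(\fo)$ and declare $\xi$ and $\eta$ incident when
\[
    \eta\Bigl(\bigl(1+\delta\,a(\bar\xi,\bar\eta)\bigr)\xi\Bigr)=0,
    \qquad\delta=\varpi^N.
\]
We shall see that, for large $N$, this is the plane at infinity of a building which is $R$-locally $X$.
For a suitable choice of coordinates and of $a$, the plane is not classical.
As in Moulton's plane~\cite{Mo}, a closure theorem fails because incidence has been changed in only one part of the geometry.

The first main result covers all groups of relative rank two, split or not, in every characteristic.

\begin{thmA}
    Let $d=2$.
    For every $R\geq2$ there are $2^{\aleph_0}$ pairwise non-isomorphic exotic buildings which are $R$-locally $X$.
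    None of their $1$-skeleta is covered by that of $X$.
    In particular, $X$ is not LG-rigid.
\end{thmA}

Combining it with a study of the other ranks gives the classification.

\begin{thmB}
    Let $K$, $\mathbf G$, and $X$ be as above.
    \begin{enumerate}
        \item If $K$ has characteristic zero, then $X$ is LG-rigid if and only if $d\neq2$.
        \item If $K$ has positive characteristic and $\mathbf G$ is split, then $X$ is LG-rigid if and only if $d=1$.
    \end{enumerate}
\end{thmB}

For $d\geq3$ and inner forms of type $A$, Theorem~B is contained in~\cite{ST1}.
In the other types with $d\geq3$ we follow the strategy of that paper, adding a type-independent way to bound the ramification of the field from a ball (Lemma~\ref{lem:ramification}).
We do not treat non-split groups with $d\geq3$ in positive characteristic.

Our construction also shows that the restriction $n\neq3$ in Escalier's theorem is necessary.

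\begin{corC}
    Some torsion-free cocompact lattice of $\SL_3(\mathbb Q_2)$ has a locally finite Cayley graph which is not LG-rigid.
\end{corC}

Section~\ref{sec:standard} collects the facts about balls and polygons that we need.
Section~\ref{sec:exceptional} attaches a building to a cocycle and shows that it can be exotic.
Section~\ref{sec:rank-two} iterates the construction and proves Theorem~A and Corollary~C.
Theorem~B is proved in Section~\ref{sec:all-ranks}.

\section{Standard Buildings and Their Balls}\label{sec:standard}

By a building we mean a thick, locally finite building of irreducible affine type, regarded as a simplicial complex.
It is a flag complex and carries a CAT(0) metric $|xy|$.
On vertices, this metric is bi-Lipschitz equivalent to the graph distance $\dist$, with constants depending only on the type.
Our general references are~\cite{AB,BH,Ti79}.

\subsection{Balls and local isomorphisms}

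For a vertex $y$ of a complex $Y$, let $B_Y(y,r)$ be the full subcomplex on the vertices at graph distance at most $r$ from $y$, rooted at $y$.
We call $y$ \emph{$r$-standard} if $B_Y(y,r)\cong B_X(x,r)$ for some vertex $x$.
A connected complex is $r$-locally $X$ if all its vertices are $r$-standard.
A graph is $r$-locally the $1$-skeleton of $X$ exactly when its flag complex is $r$-locally $X$.

Contraction along geodesics gives, for each $r$, a number $r^*\geq r$ depending only on $r$ and the type such that, in any building $Y$,
\begin{equation}\label{eq:filling}
    \text{every loop in }B_Y(y,r)\text{ is null-homotopic in }B_Y(y,r^*).
\end{equation}

\begin{lemma}\label{lem:compactness}
    \begin{enumerate}
        \item A connected complex having a vertex which is $r$-standard for every $r$ is isomorphic to $X$.
        \item For every $r$ there is $r'\geq r$ such that every automorphism of a ball $B_X(x,r')$ agrees on $B_X(x,r)$ with an automorphism of $X$.
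    \end{enumerate}
\end{lemma}

\begin{proof}
    Balls of $X$ are finite, and $G$ has finitely many orbits of vertices.
    In~(1), a single vertex $x$ therefore serves for all $r$, and K\"onig's lemma gives a compatible sequence of isomorphisms of balls.
    In~(2), the images of $\Aut B_X(x,r')$ in the finite group $\Aut B_X(x,r)$ decrease with $r'$ and so stabilize.
    By K\"onig's lemma, their intersection is the image of $\Aut(X)_x$.
\end{proof}

We use Tits' local characterization in the following form~\cite{Ti81}, \cite[Chapter~4]{Ro2}.
Let $M$ be a Coxeter matrix on a set of $d+1\geq3$ types.
Let $Y$ be a simply connected complex whose vertices carry these types, distinct on each simplex.
If the link of each vertex is a spherical building of the type obtained from $M$ by deleting the type of that vertex, then $Y$ is a building of type $M$.

\begin{lemma}\label{lem:recognition}
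    Let $d\geq2$, and let $Y$ be a simply connected complex which is $2$-locally $X$.
    \begin{enumerate}
        \item $Y$ is a building of the same type as $X$.
        \item If the $1$-skeleton of $X$ covers that of $Y$, then $Y\cong X$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Consider colourings of vertices by $d+1$ colours which are injective on simplices.
    The star of a simplex of $Y$ has such a colouring.
    Since the star is gallery-connected, a colouring is determined by its restriction to one chamber.
    The colourings of stars thus form a locally constant sheaf, which has a global section because $Y$ is simply connected.

    For a chamber $C$, let $m_{ij}(C)$ be the diameter of the link of the face of $C$ missing the colours $i$ and $j$.
    For the chambers through a given vertex, these numbers can be read in the ball of radius two.
    They are therefore constant on those chambers and form the Coxeter matrix of $X$, up to relabelling.
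    By connectedness they are constant on $Y$, and Tits' characterization gives~(1).

    Let $f$ be a covering as in~(2).
    Both complexes are flag, so $f$ is simplicial and embeds the star of $x$ in the star of $f(x)$.
    Hence $n(x)\leq n(f(x))$, where $n$ counts the chambers through a vertex.
    The sum of $n$ over the vertices of a chamber has one and the same value for all chambers of $X$, and therefore also for all chambers of $Y$.
    This forces $n(x)=n(f(x))$.
    Thus $f$ is an isomorphism on stars, so it is a covering of complexes, and it is bijective since $Y$ is simply connected.
\end{proof}

Let $Y$ and $Y'$ be complexes on the same vertex set, and let $W$ be a set of vertices.
We say that they \emph{agree away from $W$} if they have the same simplices disjoint from $W$, and if the same vertices outside $W$ have a neighbour in $W$.

\begin{lemma}\label{lem:agree}
    If $Y$ and $Y'$ agree away from $W$, then $\dist_Y(y,W)=\dist_{Y'}(y,W)$ for every vertex $y$.
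    If this distance exceeds $r$, then $B_Y(y,r)=B_{Y'}(y,r)$.
\end{lemma}

\begin{proof}
    A shortest path from $y$ to $W$ meets $W$ only in its last vertex, which gives the first assertion.
    Under the assumption of the second, no path of length at most $r$ starting at $y$ meets $W$ in either complex.
\end{proof}

\subsection{The polygon at infinity}\label{subsec:polygon}

From here to the end of Section~\ref{sec:rank-two}, we assume that $d=2$.
The building at infinity of a two-dimensional building is a generalized $m$-gon with $m\in\{3,4,6\}$, that is, a bipartite graph of diameter $m$ and girth $2m$.
We write $\Delta$ for the polygon at infinity of $X$, which is the spherical building of $\mathbf G$ over $K$.
The polygon at infinity of a classical building is also called classical.

Two edges $C,D$ of a generalized $m$-gon are \emph{opposite} if they are antipodal on a cycle of length $2m$.
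This cycle is unique and is denoted by $\Sigma(C,D)$.
Let $\pr_C(D)$ be the pair of edges of $\Sigma(C,D)$ adjacent to $C$.

\begin{lemma}\label{lem:polygon}
    Let $C$ be an edge of a classical polygon, and let $\Omega$ be the set of edges opposite $C$.
    \begin{enumerate}
        \item Two edges of $\Omega$ with a common vertex and the same value of $\pr_C$ are equal.
        \item There is an infinite group $U'_C$ of type-preserving automorphisms fixing $C$ which acts freely on $\Omega$ and whose orbits are the fibres of $\pr_C$.
        \item The subgraph formed by the edges of $\Omega$ contains a cycle.
    \end{enumerate}
\end{lemma}

\begin{proof}
    A vertex $\xi$ of $D\in\Omega$ has distance $m$ from exactly one vertex $a$ of $C$.
    Let $\{a,a'\}$ be the edge of $\pr_C(D)$ through $a$.
    Then $D$ is the last edge of the unique path of length $m-1$ from $a'$ to $\xi$.
    This proves~(1).

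    For the rest we recall the structure of Moufang polygons~\cite[Chapter~5]{TW}.
    Fix $D\in\Omega$, and let $U_1,\dots,U_m$ be the root groups of the roots of $\Sigma(C,D)$ containing $C$, in their natural order.
    The group $U=U_1\cdots U_m$ acts simply transitively on $\Omega$, and $U_1,U_m$ are the stabilizers of the two vertices of $D$.
    The subgroup $U'_C=U_2\cdots U_{m-1}$ is normal in $U$ and fixes all edges adjacent to $C$.
    The quotient $U/U'_C\cong U_1\times U_m$ acts simply transitively on the possible values of $\pr_C$.
    Since $m\geq3$ and the root groups are infinite, this gives~(2).

    If the subgraph in~(3) were a forest, then $\langle U_1,U_m\rangle$ would be the free product $U_1*U_m$~\cite[I.4.1]{Se}.
    This is impossible, because $U$ is the group of rational points of a unipotent group and is therefore nilpotent.
\end{proof}

\section{The Exceptional Buildings}\label{sec:exceptional}

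We cut $X$ into cones indexed by the edges of a residual polygon and reassemble the cones by means of a cocycle.
We show that the balls of a given radius survive this operation, compute the new polygon at infinity, and find a cocycle for which that polygon is not classical.

\subsection{The cocycle parameters}\label{subsec:cones}

Fix a special vertex $o$ of $X$.
Its link $L$ is a finite generalized $m$-gon, which we call the \emph{residual polygon}.
With edges of length $\pi/m$, it is the space of directions at $o$.
Label the two classes of vertices of $L$ by $+$ and $-$, and write $c^+,c^-$ for the ends of an edge $c$.

For $x\neq o$, let $\bar x\in L$ be the direction of the segment from $o$ to $x$.
Vertices of $\Delta$ correspond to rays from $o$ whose direction is a vertex of $L$, and edges of $\Delta$ correspond to sectors based at $o$.
Passing to germs at $o$ gives a graph homomorphism $\Delta\to L$, called \emph{reduction} and also denoted by a bar.
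We use it to label the ends of an edge $D$ of $\Delta$ as $D^+$ and $D^-$.

For a vertex or a closed edge $\sigma$ of $L$, put
\[
    X_\sigma=\{o\}\cup\{x\neq o\mid\bar x\in\sigma\},
    \qquad X_\varnothing=\{o\}.
\]
An apartment containing $o$ meets $X_\sigma$ in a sector based at $o$ or in a face of such a sector, and every simplex lies in an apartment containing $o$.
Hence $X_\sigma$ is a subcomplex.
It is a full subcomplex, since these intersections are convex.
The cones $X_c$ cover $X$, and $X_c\cap X_{c'}=X_{c\cap c'}$.
We write
\[
    \partial X_c=X_{c^+}\cup X_{c^-},
    \qquad X_c^\circ=X_c\setminus\partial X_c.
\]
Both $X_c$ and $\partial X_c$ contract to $o$ along geodesics.

If $v,v'$ are distinct vertices of $L$, they make an angle of at least $\pi/m\geq\pi/6$.
The CAT(0) law of cosines gives
\begin{equation}\label{eq:separation}
    |xx'|\geq\tfrac12|ox|
    \qquad(x\in X_v,\ x'\in X_{v'}).
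\end{equation}

For $N\geq1$, let $G_N$ be the subgroup of $G$ fixing $B_X(o,N)$ pointwise.
This congruence subgroup is open in $G$, preserves the types of vertices, and preserves every $X_\sigma$.
A \emph{cocycle of level $N$} is a map
\[
    \kappa\colon\{\text{edges of }L\}\longrightarrow G_N.
\]
With the edges oriented from $+$ to $-$, these maps are exactly the $1$-cocycles of $L$ with values in $G_N$, because $L$ has no $2$-cells.

\subsection{Formulas on the simplices}

Let $\kappa$ be a cocycle of level $N$.
For each edge $c$ of $L$, define a permutation of the vertex set of $X$ by
\[
    \phi_c(x)=
    \begin{cases}
        \kappa(c)x,&x\in X_{c^+},\\
        x,&\text{otherwise}.
    \end{cases}
\]
Regarding simplices as sets of vertices, we define a new complex on the same vertex set:
\[
    X^\kappa=\bigcup_c\phi_c(X_c).
\]
The map $\phi_c$ is a type-preserving isomorphism from $X_c$ onto the piece $\phi_c(X_c)$, and it maps each of $X_{c^+}$ and $X_{c^-}$ to itself.
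Since the $X_v$ are full subcomplexes,
\[
    \phi_c(X_c)\cap\phi_{c'}(X_{c'})=X_{c\cap c'}
    \qquad(c\neq c').
\]
Thus $X^\kappa$ is obtained by attaching each cone $X_c$ to $X_{c^-}$ by the identity and to $X_{c^+}$ by $\kappa(c)$.
The attaching maps commute with the geodesic contraction to $o$, so $X^\kappa$ is contractible.

Let $W^\pm$ be the set of vertices of $\bigcup_cX_{c^\pm}$ which lie outside $B_X(o,N)$.

\begin{lemma}[Two charts]\label{lem:charts}
    If $\dist_X(y,W^+)>r$ or $\dist_X(y,W^-)>r$, then $y$ is $r$-standard in $X^\kappa$.
\end{lemma}

\begin{proof}
    Each $\phi_c$ permutes $W^+$ and fixes all other vertices.
    Hence $X$ and $X^\kappa$ agree away from $W^+$, and the first case follows from Lemma~\ref{lem:agree}.

    For the second case, let $\psi$ be the permutation of the vertex set which equals $\kappa(c)$ on $X_c^\circ$, for every $c$, and fixes the remaining vertices.
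    On the vertices of $X_c$, the map
    \[
        \phi_c^-=\psi\circ\phi_c\circ\kappa(c)^{-1}
    \]
    equals $\kappa(c)^{-1}$ on $X_{c^-}$ and the identity elsewhere.
    Since $\kappa(c)X_c=X_c$, we have
    \[
        \psi(X^\kappa)=\bigcup_c\phi_c^-(X_c).
    \]
    Therefore $X$ and $\psi(X^\kappa)$ agree away from $W^-$.
    The set $W^-$ is $G_N$-invariant and $\psi(y)\in G_Ny$, so $\dist_X(\psi(y),W^-)>r$.
    By Lemma~\ref{lem:agree}, $\psi$ maps $B_{X^\kappa}(y,r)$ isomorphically onto $B_X(\psi(y),r)$.
\end{proof}

\subsection{From cocycles to buildings}

\begin{prop}\label{prop:local}
    There is a constant $\Lambda$, depending only on the type of $X$, with the following properties for every cocycle $\kappa$ of level $N$.
    \begin{enumerate}
        \item For each $r$, all but finitely many vertices of $X^\kappa$ are $r$-standard.
        \item If $R\geq2$ and $N\geq\Lambda R$, then $X^\kappa$ is a building which is $R$-locally $X$.
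    \end{enumerate}
\end{prop}

\begin{proof}
    Suppose that $y$ is not $r$-standard.
    By Lemma~\ref{lem:charts}, there are $x\in W^+$ and $x'\in W^-$ at distance at most $r$ from $y$ in $X$.
    Then $\dist_X(x,x')\leq2r$, and~\eqref{eq:separation} gives
    \[
        N<\dist_X(o,x)\leq\Lambda r
    \]
    for a suitable constant $\Lambda$.
    In particular, $\dist_X(o,y)\leq(\Lambda+1)r$, which proves~(1).
    If $N\geq\Lambda R$, no such $y$ exists for $r=R$.
    Since $X^\kappa$ is contractible, Lemma~\ref{lem:recognition} completes the proof of~(2).
\end{proof}

\begin{prop}[The twisted polygon]\label{prop:boundary}
    Let $\kappa$ have level $N\geq2\Lambda$.
    The polygon at infinity of $X^\kappa$ is the graph $\Delta^\kappa$ which has the same vertices as $\Delta$ and whose edges are the pairs
    \begin{equation}\label{eq:twisted-incidence}
        \{\kappa(\bar D)D^+,\,D^-\},
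        \qquad D\text{ an edge of }\Delta.
    \end{equation}
\end{prop}

\begin{proof}
    Both charts in Lemma~\ref{lem:charts} preserve types.
    The metric of the building $X^\kappa$ is therefore the length metric for which each $\phi_c$ is isometric on the simplices of $X_c$.
    The functions $\phi_c(x)\mapsto|ox|$ on the pieces agree on their intersections.
    They define a function on $X^\kappa$ which is $1$-Lipschitz on each simplex, and hence $1$-Lipschitz.
    It follows that $\phi_c$ sends the segments of $X_c$ issuing from $o$ to geodesics.
    These geodesics reach every point, so by uniqueness they are all the geodesics of $X^\kappa$ issuing from $o$.

    The link of $o$ in $X^\kappa$ is again $L$.
    By the preceding paragraph, the rays with a given vertex direction $v$ are the rays of $X_v$ issuing from $o$, in both buildings.
    This identifies the two sets of vertices at infinity.

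    In either building, the angular distance between vertices at infinity is $\pi/m$ times their distance in the polygon.
    Thus two distinct vertices are adjacent as soon as their unit-speed rays satisfy
    \begin{equation}\label{eq:adjacent}
        |\xi(t)\,\eta(t)|\leq2t\sin(\pi/2m)\qquad(t\geq0).
    \end{equation}
    Let $D$ be an edge of $\Delta$ and put $c=\bar D$.
    Its sector lies in $X_c$, and its boundary rays satisfy~\eqref{eq:adjacent}.
    The sector is convex and $\phi_c$ preserves lengths of paths, so $\phi_c$ is $1$-Lipschitz on it.
    The image rays, which are $\kappa(c)D^+$ and $D^-$, are therefore adjacent.

    Conversely, a sector of $X^\kappa$ based at $o$ with germ $c$ is a union of rays with directions in $c$, so it lies in $\phi_c(X_c)$.
    The same argument applied to $\phi_c^{-1}$ shows that its boundary rays form a pair~\eqref{eq:twisted-incidence}.
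\end{proof}

\subsection{Non-classical twists}

We detect the twist by a closure theorem, which plays the role of Desargues' theorem and is available in all three types.

\begin{lemma}[A closure theorem]\label{lem:closure}
    There are a finite subgraph $F\subset\Delta$ and an edge $D$ of $\Delta$ such that:
    \begin{enumerate}
        \item $D$ is not an edge of $F$, but $D^+$ and $D^-$ are vertices of $F$;
        \item every injective graph homomorphism from $F$ to a classical generalized $m$-gon sends $D^+$ and $D^-$ to adjacent vertices.
    \end{enumerate}
\end{lemma}

\begin{proof}
    Fix an edge $C$ of $\Delta$.
    By Lemma~\ref{lem:polygon}(3), there is a simple cycle $\xi_0,\xi_1,\dots,\xi_n=\xi_0$ whose edges $D_i=\{\xi_{i-1},\xi_i\}$ are opposite $C$.
    By Lemma~\ref{lem:polygon}(2), there is $u\in U'_C$ such that $D=uD_n$ is different from $D_1,\dots,D_n$.
    Put
    \[
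        F=\bigcup_{i=1}^{n}\Sigma(C,D_i)\ \cup\ \bigcup_{i=1}^{n-1}\Sigma(C,uD_i).
    \]
    The edges of $F$ opposite $C$ are $D_1,\dots,D_n$ and $uD_1,\dots,uD_{n-1}$.
    Thus $D$ is not an edge of $F$, while its ends $u\xi_{n-1}$ and $u\xi_0$ belong to $F$.

    Let $\iota$ be a homomorphism as in~(2).
    It sends cycles of length $2m$ to cycles of length $2m$, and it respects the bipartition because $F$ is connected.
    For $i<n$, the edges $\iota(D_i)$ and $\iota(uD_i)$ are therefore opposite $\iota(C)$ and have the same value of $\pr_{\iota(C)}$.
    Choose $u'\in U'_{\iota(C)}$ with $u'\iota(D_1)=\iota(uD_1)$.
    We claim that
    \[
        u'\iota(\xi_i)=\iota(u\xi_i)\qquad(0\leq i\leq n-1).
    \]
    This holds for $i=0,1$.
    If $i<n$ and it holds for $i-1$, then $u'\iota(D_i)$ and $\iota(uD_i)$ have a common vertex and the same value of $\pr_{\iota(C)}$.
    They coincide by Lemma~\ref{lem:polygon}(1), which gives the claim for $i$.
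    Consequently, the edge $u'\iota(D_n)$ joins $\iota(u\xi_{n-1})$ to $\iota(u\xi_0)$.
\end{proof}

\begin{prop}\label{prop:exotic}
    For every $R\geq2$ there are a special vertex $o$ and a cocycle $\kappa$, trivial on all edges of $L$ except one, such that $X^\kappa$ is a building which is $R$-locally $X$ and whose polygon at infinity is not classical.
\end{prop}

\begin{proof}
    \emph{Choice of the vertex.}
    Take $F$ and $D$ from Lemma~\ref{lem:closure}.
    For each edge $D'$ of $F$, choose an apartment of $X$ whose boundary contains $D$ and $D'$.
    These finitely many apartments contain a common sector representing $D$.
    Let $o$ be a special vertex in that sector.
    The sectors from $o$ to $D$ and to $D'$ are distinct sectors of one apartment, so they have distinct germs.
    Thus no edge of $F$ reduces to $c=\bar D$.

    \smallskip\noindent
    \emph{Choice of the cocycle.}
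    Fix $N\geq\Lambda R$.
    Choose a neighbour $\eta\neq D^-$ of $D^+$ in $\Delta$, and a root of $\Delta$ which ends at $\eta$ and does not contain $D^+$.
    Its root group acts freely on the neighbours of $\eta$ outside the root.
    This group is not discrete, so it contains an element $k\neq1$ of the open subgroup $G_N$.
    Then $k^{-1}D^+$ is a neighbour of $\eta$ different from $D^+$.
    It is not adjacent to $D^-$, because $\Delta$ has no cycle of length four.
    Put $\kappa(c)=k$, and $\kappa(c')=1$ for $c'\neq c$.

    By Proposition~\ref{prop:local}, $X^\kappa$ is a building which is $R$-locally $X$.
    By~\eqref{eq:twisted-incidence}, $F$ is a subgraph of $\Delta^\kappa$, whereas $D^+$ and $D^-$ are not adjacent in $\Delta^\kappa$.
    Lemma~\ref{lem:closure} shows that $\Delta^\kappa$ is not classical.
\end{proof}

In view of Lemma~\ref{lem:recognition}(2), this already proves that $X$ is not LG-rigid.

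\section{Buildings with the Same Balls in Relative Rank Two}\label{sec:rank-two}

To obtain continuum many buildings, we repeat the twist of Proposition~\ref{prop:exotic} at places far from one another.
The number of repetitions can then be recovered by counting non-standard vertices.

\subsection{Nested cones}

\begin{lemma}\label{lem:nested}
    Let $c$ be an edge of $L$.
    For every $s$ there is a type-preserving $g\in G$ such that $gX_c\subset X_c$ and every vertex of $gX_c$ has graph distance greater than $s$ from every vertex outside $X_c^\circ$.
\end{lemma}

\begin{proof}
    Let $Q$ be a sector based at $o$ with germ $c$, contained in an apartment $A$.
    Choose a type-preserving $g\in G$ acting on $A$ as a translation, such that $gQ\subset Q$ has a large distance $s'$ from $A\setminus Q$.
    Let $Q^-$ be the sector of $A$ based at $go$ and opposite $gQ$.
    It contains $o$ in its interior.

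    A point $x\in gX_c$ lies in a sector $Q'$ based at $go$ with the same germ as $gQ$.
    Two sectors with a common base and opposite germs lie in an apartment~\cite[\S1]{Pa}, so some apartment $A'$ contains $Q^-$ and $Q'$.
    Let $j\colon A\to A'$ be the isomorphism fixing $Q^-$.
    Then $j(gQ)=Q'$, and $j(Q)$ is a sector based at $o$ with germ $c$.
    In particular, $x\in j(Q)\subset X_c$.

    The retraction onto $A'$ centred at the chamber of $j(Q)$ containing $o$ is $1$-Lipschitz and fixes $x$.
    It maps $X\setminus X_c^\circ$ into the complement of the interior of $j(Q)$.
    Hence $x$ has CAT(0) distance at least $s'$ from $X\setminus X_c^\circ$, and it remains to take $s'$ large enough.
\end{proof}

\subsection{Repeated twisting}

Fix $R\geq2$, and let $Y=X^\kappa$ be given by Proposition~\ref{prop:exotic}, with $\kappa(c)=k$.
Since $Y\not\cong X$, Lemma~\ref{lem:compactness}(1) gives $r\geq R$ such that $o$ is not $r$-standard in $Y$.
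Let $t$ be the number of vertices of $Y$ which are not $r$-standard.
By Proposition~\ref{prop:local}(1), we have $1\leq t<\infty$.

Take $g$ from Lemma~\ref{lem:nested} with $s=2r$, and let $T_n$ be the vertex set of $g^nX_{c^+}$ for $n\geq0$.
The cones $g^nX_c$ decrease with $n$, and
\begin{equation}\label{eq:far}
    \dist_X(T_j,\,g^nX_c)>2r\qquad(j<n).
\end{equation}
In particular, the sets $T_n$ have pairwise distances greater than $2r$.

For a finite set $I$ of non-negative integers, define a complex $Y_I$ on the vertex set of $X$ as follows.
For each $n\in I$ and each simplex of $g^nX_c$, replace every vertex $x\in T_n$ of that simplex by $g^nkg^{-n}x$.
All other simplices of $X$ are kept.
No simplex meets two of the sets $T_n$, so the replacements do not interfere.
Note that $Y_\varnothing=X$ and $Y_{\{n\}}=g^nY\cong Y$.

\begin{lemma}\label{lem:repeated}
    The complex $Y_I$ is a building which is $R$-locally $X$.
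    Exactly $t\,|I|$ of its vertices are not $r$-standard.
\end{lemma}

\begin{proof}
    For $I'\subseteq I$, the complexes $Y_I$ and $Y_{I'}$ agree away from $\bigcup_{n\in I\setminus I'}T_n$.
    We apply Lemma~\ref{lem:agree} to such pairs.
    If $\dist_X(y,T_n)>r$ for all $n\in I$, then $B_{Y_I}(y,r)=B_X(y,r)$.
    Otherwise $\dist_X(y,T_n)\leq r$ for exactly one $n\in I$.
    Distances to $T_n$ are the same in $X$ and in $Y_{\{n\}}$.
    Hence, in $Y_{\{n\}}$, the vertex $y$ has distance greater than $r$ from all $T_j$ with $j\neq n$, and
    \[
        B_{Y_I}(y,r)=B_{Y_{\{n\}}}(y,r).
    \]
    The $t$ vertices of $Y_{\{n\}}$ which are not $r$-standard all lie within distance $r$ of $T_n$.
    This gives the count, and shows that every vertex of $Y_I$ is $R$-standard.

    We prove by induction on $|I|$ that $Y_I$ is contractible.
    Put $n=\max I$ and $I'=I\setminus\{n\}$.
    By~\eqref{eq:far}, the replacements defining $Y_{I'}$ change no simplex meeting $g^nX_c$.
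    Let $Z$ be the subcomplex obtained from $Y_{I'}$ by removing $g^nX_c^\circ$.
    Both $Y_{I'}$ and $Y_I$ are obtained from $Z$ by attaching a copy of $X_c$ along $\partial X_c$.
    Since $X_c$ and $\partial X_c$ are contractible, both complexes deformation retract onto $Z$.
    This completes the induction, and Lemma~\ref{lem:recognition}(1) applies.
\end{proof}

\subsection{Concluding the proofs of Theorem A and Corollary C}

\begin{proof}[Proof of Theorem~A]
    Consider the isomorphism classes of rooted connected complexes whose valencies are bounded by the maximal valency of $X$.
    They form a compact metrizable space, in which two classes are close if their balls of large radius about the root are isomorphic.
    Let $\mathcal Y$ be the closure of the set of classes $(Y_I,o)$.
    Every member of $\mathcal Y$ is $R$-locally $X$, and it is simply connected by~\eqref{eq:filling}.
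    It is therefore a building, by Lemma~\ref{lem:recognition}(1).

    Fix $I$.
    A ball of $Y_I$ is finite, so it meets only finitely many of the disjoint sets $T_n$.
    By Lemma~\ref{lem:agree},
    \[
        (Y_{I\cup\{n\}},o)\longrightarrow(Y_I,o)\qquad(n\to\infty).
    \]
    For $n\notin I$, Lemma~\ref{lem:repeated} gives $Y_{I\cup\{n\}}\not\cong Y_I$.
    Thus $\mathcal Y$ has no isolated points, and its cardinality is $2^{\aleph_0}$.

    A building has countably many vertices, so $\mathcal Y$ represents $2^{\aleph_0}$ isomorphism classes of unrooted buildings.
    Only countably many buildings are classical, by the classification of simple groups over local fields~\cite[\S4]{Ti79}.
    The assertion on coverings follows from Lemma~\ref{lem:recognition}(2).
\end{proof}

For the corollary we need two published results.
Mumford constructed a torsion-free discrete subgroup of $\PGL_3(\mathbb Q_2)$ which acts simply transitively on the vertices of its building~\cite{Mu}.
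Quasi-isometric thick affine buildings have isomorphic buildings at infinity~\cite{KL,KW}.

\begin{proof}[Proof of Corollary~C]
    Let $X$ be the building of $\PGL_3(\mathbb Q_2)$.
    Cubing is bijective on $\mathbb Z_2^\times$, so the type-preserving subgroup of $\PGL_3(\mathbb Q_2)$ is $\SL_3(\mathbb Q_2)$.
    Its intersection $\Gamma$ with Mumford's group is a torsion-free cocompact lattice, simply transitive on the vertices of type $0$.

    For a building $Y$ of type $\widetilde A_2$, let $Y_0$ be the graph on its vertices of type $0$ in which two vertices are joined when they have a common neighbour in $Y$.
    This graph is connected and quasi-isometric to $Y$, and $X_0$ is a Cayley graph of $\Gamma$.

    Given $R\geq1$, take $Y$ from Proposition~\ref{prop:exotic} with radius $2R+2$.
    An isomorphism of balls of that radius respects the partition into types on the balls of radius $2R+1$, by the uniqueness of colourings in the proof of Lemma~\ref{lem:recognition}.
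    Since $X$ is vertex-transitive, $Y_0$ is $R$-locally $X_0$.

    Suppose that $f\colon X_0\to Y_0$ is a covering.
    All vertices of both graphs lie in the same number of triangles, so triangles lift to triangles.
    The closed stars of the vertices of type $0$ cover $Y$, and $Y_0$ is the $1$-skeleton of the nerve of this cover.
    Gluing copies of these stars according to $f$ gives a connected covering of $Y$ of the same degree as $f$.
    Hence $f$ is an isomorphism, and $X$ is quasi-isometric to $Y$.
    This is impossible, since their polygons at infinity are not isomorphic.
\end{proof}

\section{Rigidity for All Relative Ranks}\label{sec:all-ranks}

We now drop the assumption $d=2$.
By Tits' classification, every locally finite thick irreducible affine building of dimension at least three is classical~\cite{Ti86}, \cite[Chapter~28]{We}.
The main task is therefore to distinguish classical buildings from one another by their balls.

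\subsection{Classical buildings with prescribed balls}

In this subsection, $K$ is a finite extension of $\mathbb Q_p$ and $d\geq2$.
The group $\Aut(X)$ acts faithfully on the spherical building at infinity, whose automorphisms are induced by algebraic automorphisms and field automorphisms~\cite[\S5]{Ti74}.
Since $\Aut(K)$ is finite, $G$ has finite index in $\Aut(X)$.
Each vertex stabilizer $G_x$ is a compact $p$-adic analytic group, so there is a uniform bound on the number of topological generators of its closed subgroups~\cite[Chapter~8]{DDMS}.
Hence there is an integer $s$ such that, for all $x$ and $r$,
\begin{equation}\label{eq:rank}
    \begin{gathered}
        \text{every subgroup of the image of }\Aut(X)_x\text{ in }\Aut B_X(x,r)\\
        \text{is generated by }s\text{ elements.}
    \end{gathered}
\end{equation}
We also recall that each panel of a classical building lies in $1+q^i$ chambers for some $i\geq1$, where $q$ is the order of the residue field~\cite[\S3.5]{Ti79}.

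\begin{lemma}[Bounding the ramification]\label{lem:ramification}
    There is $r_0\geq2$ with the following property.
    If the building $Y$ of an absolutely simple group over a local field $K'$ is $r_0$-locally $X$, then $K'$ is a finite extension of $\mathbb Q_p$ of ramification index less than $4s+2$.
\end{lemma}

\begin{proof}
    The building $Y$ has the same type as $X$, and the sizes of its panels show that $K'$ has residue characteristic $p$.
    Put $n=2s+1$, and let $e$ be the normalized valuation of $p$ in $K'$, with $e=\infty$ in positive characteristic.
    Suppose that $e\geq2n$.

    Choose an apartment $A$ of $Y$ and a relative root $\alpha$ such that $2\alpha$ is not a root.
    The root group $U_\alpha$ is a vector space over $K'$.
    Let
    \[
        \cdots\subset H_{-1}\subset H_0\subset H_1\subset\cdots
    \]
    be the half-apartments of $A$ with direction $\alpha$.
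    The fixed set in $A$ of an element $u\neq1$ of $U_\alpha$ is one of them~\cite{BT}, say $H_{\nu(u)}$.
    Put $\nu(1)=\infty$, so that the sets $\{\nu\geq j\}$ are subgroups.

    Conjugation by $\alpha^\vee(z)$ is multiplication by $z^2$ on $U_\alpha$.
    If $z$ is a uniformizer, then $\alpha^\vee(z)$ translates each $H_j$ onto a strictly larger half-apartment.
    Hence
    \[
        \nu(u^{p^2})\geq\nu(u)+e,
    \]
    and this holds trivially in positive characteristic.
    The product of the reflections in two consecutive walls $\partial H_j$ is induced by an element normalizing $U_\alpha$.
    The set of finite values of $\nu$ is therefore invariant under translation by $2$.
    After shifting the indices, we can choose $u_0,\dots,u_{n-1}\in U_\alpha$ with $\nu(u_i)=2i$.
    Let $V$ be the abelian group they generate.

    Choose vertices $y\in\partial H_0$ and $y'\in\partial H_{2n}$ at distance at most $r$, where $r$ depends only on $n$ and the type.
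    The group $V$ fixes $y$, and $V_{y'}=V\cap\{\nu\geq2n\}$.
    Since $e\geq2n$, the exponent of $V/V_{y'}$ divides $p^2$.
    The subgroups $V\cap\{\nu\geq2i\}$, for $0\leq i\leq n$, are distinct, so
    \[
        |V/V_{y'}|\geq p^n>p^{2s}.
    \]
    Thus $V/V_{y'}$ is not generated by $s$ elements, and neither is the image of $V$ in $\Aut B_Y(y,r)$.

    Take for $r_0\geq2$ a radius $r'$ given by Lemma~\ref{lem:compactness}(2).
    An isomorphism $B_Y(y,r_0)\cong B_X(x,r_0)$ carries this image of $V$ into the image of $\Aut(X)_x$.
    This contradicts~\eqref{eq:rank}.
\end{proof}

\begin{prop}\label{prop:classical}
    There is $r\geq2$ such that every classical building which is $r$-locally $X$ is isomorphic to $X$.
\end{prop}

\begin{proof}
    Let $Y$ be a classical building, defined over $K'$, which is $r_0$-locally $X$.
    The sizes of its panels bound the order $q'$ of the residue field of $K'$, and Lemma~\ref{lem:ramification} bounds the ramification.
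    This leaves finitely many fields $K'$.

    The group defining $Y$ has relative rank $d$.
    By the tables of~\cite[\S4]{Ti79}, its absolute rank is bounded in terms of $d$, unless it is $\PGL_{d+1}(\mathcal D)$ for a central division algebra $\mathcal D$.
    In that case each panel lies in $1+(q')^{\deg\mathcal D}$ chambers, so the absolute rank is again bounded.
    Over a $p$-adic field there are finitely many adjoint groups of bounded absolute rank.
    Hence there are finitely many possibilities for $Y$.
    By Lemma~\ref{lem:compactness}(1), each one not isomorphic to $X$ is excluded by increasing the radius.
\end{proof}

\subsection{Split groups over close fields}

\begin{lemma}\label{lem:close}
    Suppose that $K=\mathbf F_q((t))$ and that $\mathbf G$ is split.
    For every $R$ there is a $p$-adic field $K'$ such that the building $X'$ of the split group of the same type over $K'$ is $R$-locally $X$.
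\end{lemma}

\begin{proof}
    Let $\mathcal G$ be the simply connected Chevalley group scheme of this type, with split torus $\mathcal T$ and root homomorphisms $x_\alpha$.
    The group $P=\mathcal G(\fo)$ is the stabilizer of the origin $o$, and the dominant sector $Q$ is a strict fundamental domain for its action on $X$.
    The stabilizer of a simplex $\sigma\subset Q$ is
    \[
        P_\sigma=\bigl\langle\mathcal T(\fo),\ x_\alpha(\varpi^{f_\sigma(\alpha)}\fo)\text{ for all roots }\alpha\bigr\rangle,
    \]
    where $f_\sigma(\alpha)$ is the least integer $f\geq0$ such that $\alpha+f\geq0$ on $\sigma$; see~\cite{BT,Ti79}.

    The simplices of $B_X(o,R+1)$ correspond to the pairs $(\sigma,hP_\sigma)$, where $h\in P$ and $\sigma$ runs through a finite subcomplex of $Q$ which does not depend on the field.
    The faces of $(\sigma,hP_\sigma)$ are the pairs $(\tau,hP_\tau)$ with $\tau\subseteq\sigma$.
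    Let $N$ exceed all the integers $f_\sigma(\alpha)$ for these $\sigma$.
    The map $P\to\mathcal G(\fo/\varpi^N)$ is surjective.
    Its kernel lies in the big cell, and is therefore contained in every such $P_\sigma$.
    Thus the ball depends only on the ring $\fo/\varpi^N$.

    Let $K'$ be obtained by adjoining $p^{1/N}$ to the unramified extension of $\mathbb Q_p$ with residue field $\mathbf F_q$.
    The corresponding quotient of its valuation ring is again $\mathbf F_q[t]/(t^N)$.
    Hence $B_{X'}(o',R+1)\cong B_X(o,R+1)$, where $o'$ is the origin of $X'$.
    Every vertex of $X'$ can be moved by an automorphism to within distance one of $o'$, which proves the lemma.
\end{proof}

\subsection{Concluding the proof of Theorem B}

If $d=1$, then $X$ is a biregular tree, and it is the universal cover of every graph which is $2$-locally $X$.
If $d=2$, then $X$ is not LG-rigid by Theorem~A.
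Suppose that $d\geq3$.

Let $K$ have characteristic zero.
Take $r$ from Proposition~\ref{prop:classical} and $R=r^*$ from~\eqref{eq:filling}.
Let $Z$ be the flag complex of a graph which is $R$-locally $X$, and let $Y$ be the universal cover of $Z$.
Every loop in a ball of radius $r$ of $Z$ is null-homotopic in $Z$.
These balls therefore lift isomorphically to the balls of radius $r$ of $Y$, so $Y$ is $r$-locally $X$.
By Lemma~\ref{lem:recognition}(1), $Y$ is a building, and by Tits' classification it is classical.
Proposition~\ref{prop:classical} gives $Y\cong X$.
Hence $X$ covers $Z$, which proves~(1).

Let $K$ have positive characteristic and let $\mathbf G$ be split.
For $R\geq2$, take $X'$ from Lemma~\ref{lem:close}.
Lemma~\ref{lem:ramification}, applied with $X'$ in place of $X$, shows that $X'\not\cong X$.
By Lemma~\ref{lem:recognition}(2), the $1$-skeleton of $X'$ is not covered by that of $X$.
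This proves~(2).\qed

\medskip

The cocycle construction also explains why the exception occurs in relative rank two.
The link of a special vertex is a finite set when $d=1$ and is simply connected when $d\geq3$.
Only for $d=2$ does it carry $1$-cocycles which are not coboundaries.

\end{document}
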